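# The Gradient Condition for Interacting Lattice Gases in Dimension Two and Higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study translation invariant, finite-range, particle-conserving dynamics on $\mathbb Z^d$, $d\ge2$, with at most $\kappa$ particles per site. Our first main result is that such a dynamics carries no current if it leaves invariant a Gibbs measure of the Ising lattice gas. This holds for every nonzero coupling, every density and every range of the dynamics. Consequently the Ising lattice gas has no Kawasaki dynamics of gradient type in $d\ge2$. The same holds for all non-degenerate nearest-neighbor interactions and for almost every finite-range interaction. The proof shows that a current requires a local conservation law of the transfer matrix, and then rules out such laws. Our second main result concerns the planar Katz–Lebowitz–Spohn model with Metropolis or heat-bath rates. For nonzero coupling and field, none of its stationary measures is Gibbs for a translation invariant potential with $\sum_{A\ni0}|A|\,\|\Phi_A\|_\infty<\infty$.

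## 1. Introduction

A reversible lattice gas satisfies the *gradient condition* when its instantaneous current has the form
$$W=\sum_{i=1}^d(h_i-\tau_{e_i}h_i)$$
with local functions $h_i$. In that case the transport coefficients are static averages, and a uniform drive can be added without changing the stationary measures on a torus. Much of the rigorous theory of fluctuations in driven systems rests on these two properties.

The link between the gradient condition and invariance under a drive goes back to Katz, Lebowitz and Spohn [9]; see also [12, 14]. Gonçalves, Hayashi and Sasada [8] determined all one-dimensional partial exclusion processes with decomposable rates that satisfy the condition, and derived the stochastic Burgers equation from them. Behind such characterizations lies a more basic question: *which Gibbs measures admit a gradient dynamics at all?* Product measures do, in every dimension. In dimension one, the Ising measure does [9], and Nagahata [12] constructed a gradient exclusion process for every finite-range interaction. For the Ising measure in $d\ge2$ no example has been found, see [16, Section II.2.4], and its diffusive limit was obtained by the non-gradient method [18]. For a fixed range of the dynamics the question is a finite linear problem, but to our knowledge no obstruction valid for all ranges was known.

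We settle this problem for the Ising measure and for almost every finite-range Gibbs measure. In $d\ge2$, *every finite-range conservative dynamics that preserves one of these measures has zero current*. Long jumps and simultaneous moves of several particles are allowed. Non-reversible dynamics with a prescribed Gibbs measure exist in abundance [3], so the result says that none of them transports mass.

A driven Ising lattice gas must therefore have a different stationary state. It has long been asked whether that state is Gibbs for some other potential [4, 5], in view of the predicted $|x|^{-d}$ decay of its correlations [6]. Our second result gives a negative answer for the planar model of [9] with its two standard choices of rates, among all specifications that depend summably on the other sites. It requires no smallness of the coupling, field or density.

The first proof proceeds as follows. Invariance produces a local vector field whose divergence has zero conditional expectation. Its flux through a hyperplane commutes with the transfer matrix. Because the dynamics conserves particles, this happens *at every fugacity simultaneously*. We examine the longest terms of such a commuting operator and let the fugacity tend to zero. These terms must then both raise and lower the particle number, which is impossible.

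### Organization of the Paper

Section 2 contains the model, the results and some examples. Section 3 expresses stationarity as an identity on finite configurations. Section 4 identifies local observables with local operators, and Section 5 shows that no nontrivial sum of local operators commutes with the transfer matrix. The two main results are proved in Sections 6 and 7.

### Notation

Let $\mathbb S=\{0,\dots,\kappa\}$ with $\kappa\ge1$, and $\mathscr X=\mathbb S^{\mathbb Z^d}$. We write $(\tau_z\eta)_x=\eta_{x+z}$, $\tau_zf=f\circ\tau_z$ and $|\eta_\Lambda|=\sum_{x\in\Lambda}\eta_x$. A function is *local* if it depends on finitely many sites. A configuration is *finite* if it has finitely many particles. The empty configuration is $\varnothing$, and $\delta_x$ has a single particle at $x$.

## 2. Model and Result

Let $d\ge2$. An *interaction* is a real local function $U$, with formal Hamiltonian $H=\sum_x\tau_xU$. Let $H_\Lambda$ be the sum of the terms that involve $\Lambda$. A *Gibbs measure* with fugacity $\lambda>0$ is a probability measure whose conditional law in each finite $\Lambda$, given the exterior, is proportional to $\lambda^{|\eta_\Lambda|}e^{-H_\Lambda(\eta)}$. Gibbs measures have full support, and a translation invariant one exists for every $\lambda$; see [7].

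A *dynamics* is specified by a finite set $B\subset\mathbb Z^d$ and rates $r(\eta,\zeta)\ge0$, $\zeta\in\mathbb S^B$, which are local in $\eta$ and vanish unless $|\zeta|=|\eta_B|$. Let $\eta^\zeta$ be $\eta$ with $\eta_B$ replaced by $\zeta$. The generator is
$$L=\sum_xL_x,\qquad L_x=\tau_xL_0\tau_{-x},\qquad L_0f(\eta)=\sum_\zeta r(\eta,\zeta)\big(f(\eta^\zeta)-f(\eta)\big).$$
The process exists, and $\mu$ is stationary if and only if $E_\mu[Lf]=0$ for all local $f$ [11, Chapter I].

The displacement of a move, the instantaneous current and the mean current are
$$\Delta(\eta,\zeta)=\sum_{x\in B}x(\zeta_x-\eta_x),\qquad W=\sum_\zeta r(\cdot,\zeta)\Delta(\cdot,\zeta),\qquad j(\mu)=E_\mu[W]\in\mathbb R^d .$$
The reversed rates are $r^*(\eta,\zeta)=r(\eta^\zeta,\eta_B)\,e^{H(\eta)-H(\eta^\zeta)}$. The dynamics is *reversible* if $r^*=r$.

**Definition 2.1.** A local function is a *divergence* if it equals $\sum_i(h_i-\tau_{e_i}h_i)$ for some local $h_i$. A reversible dynamics is *of gradient type* if each component of $W$ is a divergence.

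### 2.1. Main Result 1: Characterization of the Gradient Condition

We treat two classes of interactions.

**(A)** *Nearest-neighbor interactions.* Here $U=\sum_{i=1}^dU_i(\eta_0,\eta_{e_i})$. The matrix $(e^{-U_1(a,b)})_{a,b\in\mathbb S}$ has nonzero leading principal minors, and $(e^{-U_2(a,b)})_{a,b\in\mathbb S}$ is invertible.

**(B)** *Generic finite-range interactions.* Here $U$ is a function of the configuration $\zeta$ in $\{0,\dots,R\}^d$, $R\ge1$, and the numbers $e^{-U(\zeta)}$ are algebraically independent over $\mathbb Q$.

For $\kappa=1$, condition (A) says exactly that the couplings in two coordinate directions are nonzero. For each $R$, condition (B) holds for Lebesgue-almost every $U$.

**Theorem 2.2.** *Assume (A) or (B), and consider any dynamics.*

1. *If some Gibbs measure of $U$ is stationary, then $j(\mu)=0$ for every translation invariant Gibbs measure $\mu$ of $U$, at every fugacity.*
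2. *If the dynamics is reversible and $v\cdot W$ is a divergence for some $v\in\mathbb R^d$, then $v\cdot\Delta=0$ for every move of positive rate.*

No uniqueness or mixing of the Gibbs measure is assumed. For the usual lattice gas Hamiltonians we obtain a complete characterization.

**Corollary 2.3.** *Let $H=\sum_x\phi(\eta_x)-J\sum_{x,i}\eta_x\eta_{x+e_i}$, with arbitrary $\kappa$, $\phi$ and $J\in\mathbb R$. The following are equivalent.*

- *(a) $J=0$, so that the Gibbs measures are product measures.*
- *(b) There is a dynamics of gradient type with a move of positive rate and nonzero displacement.*
- *(c) There is a dynamics for which a translation invariant Gibbs measure is stationary and has nonzero current.*

**Remark 2.4.** The results of [8, 12, 14] compare the gradient condition with other properties of a given dynamics, and [12] constructs gradient dynamics in $d=1$. Theorem 2.2 concerns all dynamics at once. The idea of excluding conservation laws by inspecting their longest terms is borrowed from the work of Shiraishi [15] and Chiba [2] on quantum spin Hamiltonians. We do not use their results.

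### 2.2. Main Result 2: Stationary States of the Driven Ising Lattice Gas

Let $d=2$, $\kappa=1$ and $H=-J\sum_{x,i}\eta_x\eta_{x+e_i}$. In the Katz–Lebowitz–Spohn (KLS) model with field $F$, a particle jumps from $x$ to an empty neighbor $y$ at rate
$$c\big(H(\eta^{x,y})-H(\eta)-F\,(y-x)\cdot e_1\big),\qquad c(t)=e^{-t/2}\varphi(t),$$
where $\eta^{x,y}$ is the configuration after the jump and $\varphi$ is even and positive. The Metropolis rates have $\varphi(t)=e^{-|t|/2}$, and the heat-bath rates have $\varphi(t)=1/(2\cosh(t/2))$. For all $J\ne0$ and $F\neq0$, both satisfy
$$\varphi(J-F)\ne\varphi(J+F).\tag{2.1}$$

**Definition 2.5.** Let $\gamma:\mathscr X\to(0,\infty)$ be continuous and independent of $\eta_0$. A measure $\mu$ has *conditional odds* $\gamma$ if, for every $x$,
$$\mu(\eta_x=1\mid\eta_y,\,y\ne x)=\frac{\tau_x\gamma}{1+\tau_x\gamma}\qquad\mu\text{-a.s.}$$

**Theorem 2.6.** *Assume (2.1). If a stationary measure of the KLS model has conditional odds $\gamma$, then there is $c_0>0$ such that, for all large $R$,*
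$$\sum_{0<|z|\le R}\big|\gamma(\delta_z)-\gamma(\varnothing)\big|\ge c_0\log R .\tag{2.2}$$
*In particular, no stationary measure is Gibbs for a translation invariant potential $\Phi$ with $\sum_{A\ni0}|A|\,\|\Phi_A\|_\infty<\infty$.*

The excluded class contains all finite-range potentials and all absolutely summable pair potentials.

**Remark 2.7.** Tasaki [17] observed that the $|x|^{-d}$ tail already appears with two particles and that it depends on the choice of rates. Related expansions and electrostatic analogies are in [10, 13]. We add a reduction from positive density to two particles, and a non-perturbative proof that the tail is present. Theorem 2.6 does not exclude continuous conditional odds with non-summable dependence. Nor does it cover $\varphi\equiv1$.

### 2.3. Relationship to Exactly Solvable Models

The proof of Theorem 2.2 suggests looking for gradient models among systems that are solvable at every fugacity. Baxter's hard hexagon model [1] is such a system, and it has a phase transition. We have not seen the following observation in the literature.

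**Example 2.8 (Hard hexagons are of gradient type).** Let $b_1,b_2,b_3$ be unit vectors with sum zero, generating the triangular lattice. Adjacent sites may not both be occupied, and every allowed nearest-neighbor jump has rate one. The jump from $0$ to $b_1$ can be blocked only at $2b_1$, $b_1-b_2$ and $b_1-b_3$. The first of these sites is adjacent to the other two, so the rate is
$$c_{b_1}=\eta_0\big(1-\eta_{2b_1}-\eta_{b_1-b_2}-\eta_{b_1-b_3}+\eta_{b_1-b_2}\eta_{b_1-b_3}\big).$$
Modulo divergences, the pair terms cancel in $c_{b_i}-c_{-b_i}$. What remains is $\eta_{-b_1}\eta_{-b_2}\eta_{-b_3}-\eta_{b_1}\eta_{b_2}\eta_{b_3}$, which does not depend on $i$. Hence $W=\sum_ib_i(c_{b_i}-c_{-b_i})$ is a divergence.

The next two examples show that neither non-degeneracy nor finite range can be dropped from Theorem 2.2.

**Example 2.9.** Let $\kappa=3$ and $U_i(a,b)=-J\lfloor a/2\rfloor\lfloor b/2\rfloor$. Under a Gibbs measure the parities of the $\eta_x$ are i.i.d. and independent of the variables $\lfloor\eta_x/2\rfloor$. Asymmetric exclusion acting on the parities preserves the measure and carries a current.

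**Example 2.10.** Let $\kappa=1$ and take any $H$ on a torus. Remove the particle at $x$ at rate $e^{H(\eta)-H(\eta-\delta_x)}$, and put it on the next empty site of $\xi=\eta-\delta_x$ in direction $e_1$. For fixed $\xi$, these moves permute the empty sites of $\xi$, and each carries the same flow $e^{-H(\xi)}$. So $e^{-H}$ is stationary. The jumps have unbounded length.

## 3. Stationarity as a Divergence Condition

Set
$$w=\sum_\zeta\big(r^*(\cdot,\zeta)-r(\cdot,\zeta)\big).$$
This local function vanishes when $\eta_B=0$. Since moves conserve the particle number, a change of variables in $B$ gives
$$E_\mu[L_xf]=E_\mu[f\,\tau_xw]\qquad\text{for all local }f\tag{3.1}$$
for every Gibbs measure, whatever its fugacity. The same identity holds for the Gibbs kernel of any finite set containing $x+B$.

**Lemma 3.1.** *Let $\mu$ be a stationary measure with full support. Suppose that (3.1) holds for all $x$ with some continuous function $w$ that vanishes when $\eta_B=0$. Then*
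$$\sum_x\tau_xw(\eta)=0\qquad\text{for every finite }\eta.\tag{3.2}$$
*If moreover $w$ is local, then $w$ is a divergence.*

*Proof.* Let $\Lambda$ be a cube and let $f$ be the indicator of a configuration in $\Lambda$. Stationarity and (3.1) give
$$E_\mu\Big[\sum_{x:(x+B)\cap\Lambda\ne\emptyset}\tau_xw\ \Big|\ \eta_\Lambda\Big]=0$$
for every value of $\eta_\Lambda$. As $w$ is uniformly continuous, it follows that $\sup_\eta|\sum_{x\in\Lambda}\tau_xw(\eta)|=o(|\Lambda|)$. So for every periodic configuration the sum over one period cell is zero.

Apply this to the $N$-periodic repetition of a finite $\eta$. The number of nonzero terms is bounded in $N$, so letting $N\to\infty$ gives (3.2).

For finite $\sigma$ let $\chi_\sigma=\prod_{x:\sigma_x\ne0}\mathbf 1(\eta_x=\sigma_x)$. These functions form a basis of the local functions. If $w$ is local, write $w=\sum_\sigma k_\sigma\chi_\sigma$, where $k_\varnothing=0$, and put $\bar k_\sigma=\sum_xk_{\tau_x\sigma}$. Then (3.2) says that the sum of $\bar k_\sigma$ over all $\sigma\neq\varnothing$ with $\chi_\sigma(\eta)=1$ is zero. By induction on the number of occupied sites, every $\bar k_\sigma$ vanishes. Thus $w$ is a linear combination of differences $\chi_\sigma-\tau_z\chi_\sigma$, and each of these is a divergence. $\square$

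## 4. The Transfer Matrix

### 4.1. Preliminaries

We choose a time coordinate $\ell$, a time step $s$ and a splitting $U=U'+U''$.

- In case (A): $\ell(x)=x_1$, $s=e_1$ and $U'=U_1(\eta_0,\eta_{e_1})$.
- For an interaction on $\{0,\dots,R\}^d$: $\ell(x)=x_1+\dots+x_d$, $s=(R,\dots,R)$ and $U'=U$.

Put $n=\ell(s)$. In both cases $U''$ depends only on sites with $\ell=0$. Also $U'=U'(\eta_0,\eta_s;\zeta)$, where $\zeta$ collects variables at sites with $0<\ell<n$. In this section we assume only that
$$g_\zeta=\big(e^{-U'(a,b;\zeta)}\big)_{a,b\in\mathbb S}\quad\text{is invertible for every }\zeta.\tag{4.1}$$
This holds under (A) and under (B).

Let $\Gamma=\{x:0\le\ell(x)<n\}$ and $\Gamma_0=\ker\ell$. A configuration is a sequence of *blocks* $\xi^t\in\mathbb S^\Gamma$, $t\in\mathbb Z$, given by $\xi^t_x=\eta_{x+ts}$.

We treat $\lambda$ as an indeterminate and put $\mathcal R=\mathbb R[\lambda,\lambda^{-1}]$. Let $\mathcal A$ be the space of local functions on $\mathscr X$ with values in $\mathcal R$. Let $\mathcal B$ be the algebra of *local operators*: matrices over $\mathcal R$ indexed by $\mathbb S^A$ for some finite $A\subset\Gamma$, tensored with the identity elsewhere. Local functions of one block are identified with diagonal operators.

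On a cylinder $\mathbb Z^d/K\Gamma_0$ with $K$ large, the transfer matrix is the finite matrix
$$T(\xi^0,\xi^1)=\prod_{x\in\Gamma/K\Gamma_0}\lambda^{\eta_x}e^{-\tau_xU(\eta)}.$$
Replacing the layers of $\xi^0$ by those of $\xi^1$ one at a time gives
$$T=T_0\cdots T_{n-1},\qquad T_k=D_k\prod_{\ell(x)=k}G_x .$$
Here $D_k$ is the diagonal matrix $\prod_{\ell(x)=k}\lambda^{\xi_x}e^{-\tau_xU''}$. The matrix $G_x$ acts on the site $x$ by $g_\zeta$, where $\zeta$ is read from the current variables at nearby sites in the other layers. The $G_x$ of one layer commute, and they are invertible by (4.1).

Conjugation by $T$ therefore enlarges the support of a local operator by a bounded distance, and the result does not depend on large $K$. The same is true of $T^{-1}$. Hence
$$\alpha(X)=TXT^{-1}$$
defines an automorphism of $\mathcal B$, which commutes with translations by $\Gamma_0$.

### 4.2. Observables as Operators

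Call $f\in\mathcal A$ *null* if, for some finite $\Lambda$,
$$\sum_{\eta_\Lambda}f(\eta)\,\lambda^{|\eta_\Lambda|}e^{-H_\Lambda(\eta)}=0\quad\text{for every }\eta_{\Lambda^c}.\tag{4.2}$$
This then holds for every larger $\Lambda$. The function $w$ is null, by the finite-volume form of (3.1) with $f=1$.

For a product $f=\prod_{t=a}^bf_t(\xi^t)$, set
$$\hat f=\alpha^a(f_a)\,\alpha^{a+1}(f_{a+1})\cdots\alpha^b(f_b),$$
and extend this map linearly to $\mathcal A$. It commutes with translations by $\Gamma_0$, and $\widehat{\tau_sf}=\alpha(\hat f)$.

**Proposition 4.1.** *The map $f\mapsto\hat f$ sends $\mathcal A$ onto $\mathcal B$. Its kernel is the set of null functions.*

*Proof.* If $f$ depends on the blocks with $|t|\le M$, then on a large cylinder
$$\sum_{\xi^t:\,|t|<M}f\prod_{t=-M}^{M-1}T(\xi^t,\xi^{t+1})=\big(T^M\hat f\,T^M\big)(\xi^{-M},\xi^M).\tag{4.3}$$
Indeed, for a product both sides are the entries of $f_{-M}Tf_{-M+1}\cdots Tf_M$. If $f$ is null and $M,K$ are large, the left side vanishes. Since $T$ is invertible, $\hat f=0$.

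Conversely, let $\hat f=0$, where $f$ depends on the blocks with $|t|<M$. Let $\Lambda$ consist of the sites of these blocks within a large distance of the origin, and take $K$ larger still. Let $\chi=\prod_t\chi_t$ be the indicator of a configuration on the remaining sites of these blocks in the cylinder. The operators $T^t\chi_tT^{-t}$ are supported away from all factors occurring in $\hat f$, so $\widehat{f\chi}=\hat f\hat\chi=0$. Now (4.3) applied to $f\chi$ gives (4.2).

Finally, let $X\in\mathcal B$. The ratio $f=(XT)(\xi^0,\xi^1)/T(\xi^0,\xi^1)$ belongs to $\mathcal A$, because all distant factors cancel. The matrix $\hat fT$ has entries $f(\xi^0,\xi^1)T(\xi^0,\xi^1)$, so $\hat f=X$. $\square$

## 5. Absence of Conserved Operators

### 5.1. Extensive Operators

Let $\mathfrak m_0$ be the space of traceless matrices indexed by $\mathbb S$. Each local operator has a unique expansion $X=\sum_AX_A$ with $X_A\in\mathfrak m_0^{\otimes A}$.

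An *extensive operator* is a family $Q=(Q_A)$, $Q_A\in\mathfrak m_0^{\otimes A}$, indexed by the nonempty finite sets $A\subset\Gamma$. It is required to be covariant under $\Gamma_0$ and to vanish when $A$ has large diameter. Let $\mathcal Q$ be the space of extensive operators over $\mathcal R$.

The group $\Gamma_0$ acts freely on nonempty finite sets. Therefore $\mathcal B/\mathcal R$ is a free module over the group ring $\mathcal R[\Gamma_0]$. The map $X\mapsto\sum_{z\in\Gamma_0}\tau_zX$ identifies $\mathcal Q$ with the quotient of $\mathcal B/\mathcal R$ by the span of all differences $X-\tau_zX$. In particular $\alpha$ acts on $\mathcal Q$.

**Proposition 5.1.** *Under (A) or (B), the map $1-\alpha$ is injective on $\mathcal Q$.*

It is essential that $\lambda$ is an indeterminate. At the single fugacity corresponding to zero magnetic field, the planar Ising transfer matrix does have local conservation laws.

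### 5.2. The Longest Terms

Let $N=\mathrm{diag}(0,\dots,\kappa)$. Let $\mathcal S\subset\Gamma_0$ be a linearly independent set, and consider
$$T=V\bigotimes_x(\lambda^Ng_0),\qquad V(\xi)=\prod_x\prod_{z\in\mathcal S}v_z(\xi_x,\xi_{x+z}).\tag{5.1}$$
Here $V$ is diagonal, and $g_0$ and the $v_z$ are real matrices with positive entries.

**Lemma 5.2.** *Suppose that $g_0$ has nonzero leading principal minors and that $v_e$ is invertible for some $e\in\mathcal S$. Then conjugation by (5.1) fixes no nonzero element of $\mathcal Q$.*

*Proof.* Put $\lambda=\varepsilon^2$ and work over the field $\mathbb R(\varepsilon)$. After conjugating by $\bigotimes\varepsilon^N$, we may replace $\lambda^Ng_0$ by $g=\varepsilon^Ng_0\varepsilon^N$. Suppose that $Q\ne0$ is fixed, and let $P=(\bigotimes g)Q(\bigotimes g)^{-1}$. Then $P_A$ is conjugate to $Q_A$ for each $A$, and $Q=VPV^{-1}$.

Choose a real linear functional $p$, injective on $\mathbb Z^d$, with $p(e)>0$ and $p(e)>|p(z)|$ for $z\in\mathcal S\setminus\{e\}$. Let $D$ be the largest value of $\max_Ap-\min_Ap$ over the sets with $Q_A\ne0$. Fix the two extreme points $x,y$ of a maximizing set, so that $p(y-x)=D$. Put
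$$Q^{xy}=\sum_{A\ni x,y}Q_A,\qquad P^{xy}=\sum_{A\ni x,y}P_A .$$
These are nonzero local operators.

Suppose that $\xi,\xi'\in\mathbb S^\Gamma$ differ on a finite nonempty set. Then the *entry* $Q(\xi,\xi')=\sum_AQ_A(\xi,\xi')$ is a finite sum, over sets $A$ containing all sites of difference. Its *degree* is $\sum_z(\xi_z-\xi'_z)$. We have
$$Q(\xi,\xi')=P(\xi,\xi')\,V(\xi)/V(\xi').\tag{5.2}$$
If $\xi$ and $\xi'$ agree at $z$, we may regard an entry as a function of their common value at $z$. Subtracting the mean of this function over $\mathbb S$ retains exactly the terms with $A\ni z$.

*Step 1: All entries of $P$ and $Q$ that differ at both $x$ and $y$ vanish.*

Suppose that such an entry is nonzero. Then $\xi$ and $\xi'$ agree wherever $p>p(y)$. Vary their common value $c'$ at $y+e$. No contributing set contains both $x$ and $y+e$, so neither $P(\xi,\xi')$ nor $Q(\xi,\xi')$ depends on $c'$. All neighbors of $y+e$ in $V$, other than $y$, have $p>p(y)$. Hence $V(\xi)/V(\xi')$ depends on $c'$ exactly through the factor
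$$u'(c')=v_e(\xi_y,c')/v_e(\xi'_y,c').$$
This is not constant, because $v_e$ is invertible. That contradicts (5.2).

Let $\mathfrak d$ be the space of traceless diagonal matrices. We record that
$$g_0\mathfrak dg_0^{-1}\ \text{ contains no nonzero lower triangular matrix.}\tag{5.3}$$
Indeed, if $Y=g_0Xg_0^{-1}$ is lower triangular with $X\in\mathfrak d$, then row $0$ of $Yg_0=g_0X$ reads $Y_{00}g_0(0,b)=g_0(0,b)X_{bb}$. So $X$ is scalar, and hence zero. In particular $\mathfrak d\cap g\mathfrak dg^{-1}=0$. If $D=0$, Step 1 would put $P_{\{x\}}$ in this intersection. Therefore $D>0$.

*Step 2: A nonzero entry of $P^{xy}$ that differs at $x$ or at $y$ is a nonzero real multiple of an entry of $Q^{xy}$ of the same degree. The same holds with $P$ and $Q$ exchanged.*

The argument is unchanged under $V\to V^{-1}$ and under $(p,e)\to(-p,-e)$. So it suffices to treat an entry $P^{xy}(\xi,\xi')\ne0$ that differs at $y$. By Step 1 it agrees at $x$, and it also agrees at $y+e$.

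Let $f_P(c,c')$ and $f_Q(c,c')$ be the entries of $P$ and $Q$ obtained by setting the common values at $x$ and $y+e$ equal to $c$ and $c'$. No contributing set contains both sites. Hence each of $f_P,f_Q$ is the sum of a function of $c$ and a function of $c'$. The two sites are not neighbors, since $D>0$. Thus (5.2) becomes
$$f_P=a(c)+a'(c'),\qquad f_Q=f_P\,u(c)\,u'(c'),$$
where $u$ is real and positive and $u'$ is the non-constant function of Step 1. The entry $P^{xy}(\xi,\xi')$ is the centered value of $a$ at $\xi_x$, so $a$ is not constant.

Denote classes modulo constant functions by brackets. Additivity of $f_Q$ gives
$$[au]\otimes[u']+[u]\otimes[a'u']=0 .$$
If $[u]=0$, then $[au]=0$ and $a$ is constant. So $[u]\ne0$, and there is a scalar $k$ with $[au]=k[u]$ and $[a'u']=-k[u']$. Consequently
$$f_P=\frac{k_1}{u}+\frac{k_2}{u'},\qquad f_Q=k_1u'+k_2u,$$
with $k_1,k_2\in\mathbb R(\varepsilon)$ and $k_1\ne0$.

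Thus $f_Q$ depends on $c'$, and some set containing $y+e$ contributes to it. By the maximality of $D$, all sites of difference have $p\ge p(x+e)$. Since $u$ is not constant, one of these sites is a neighbor of $x$, and it can only be $x+e$.

Centering $f_Q$ in $c'$ therefore gives entries of $Q^{x+e,y+e}$, which is a translate of $Q^{xy}$. For a suitable $c'$ this entry is a nonzero real multiple of $k_1$. So is $P^{xy}(\xi,\xi')$, and the degrees are equal. This proves Step 2.

*Step 3: The limit $\varepsilon\to0$.*

Multiply $Q$ by a power of $\varepsilon$ so that $P^{xy}$ and $Q^{xy}$ are regular at $\varepsilon=0$, with values $P_0$ and $Q_0$ that are not both zero. We claim:
$$\text{nonzero entries of }P_0\text{ have negative degree, and those of }Q_0\text{ have positive degree.}\tag{5.4}$$

Write tensors in the order: site $x$, intermediate sites, site $y$. Let $\mathfrak M$ be the full matrix algebra of the intermediate sites, and let $\tilde{\mathfrak d}=g\mathfrak dg^{-1}$. Step 1 for $P$ says that
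$$P^{xy}\in\mathfrak d\otimes\mathfrak M\otimes\mathfrak m_0+\mathfrak m_0\otimes\mathfrak M\otimes\mathfrak d .$$
Step 1 for $Q$ gives the same inclusion with $\tilde{\mathfrak d}$ in place of $\mathfrak d$. As $\mathfrak d\cap\tilde{\mathfrak d}=0$,
$$P^{xy}\in(\mathfrak d\otimes\mathfrak M\otimes\tilde{\mathfrak d})\oplus(\tilde{\mathfrak d}\otimes\mathfrak M\otimes\mathfrak d).\tag{5.5}$$

Choose a real basis of $g_0\mathfrak dg_0^{-1}$ in echelon form, so that the lowest-degree parts of its elements are linearly independent. By (5.3), these parts have negative degree. Conjugation by $\varepsilon^N$ multiplies an entry of degree $m$ by $\varepsilon^m$. After rescaling, we obtain a basis of $\tilde{\mathfrak d}$ that is regular at $0$, with values there that are linearly independent and strictly upper triangular.

The resulting tensor basis of the space in (5.5) remains linearly independent at $\varepsilon=0$. So the coefficients of $P^{xy}$ in this basis are regular at $0$. It follows that in every nonzero entry of $P_0$, the difference $\xi-\xi'$ is zero at one of $x,y$ and *negative* at the other.

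For $Q^{xy}$ the space $\tilde{\mathfrak d}$ is replaced by $g^{-1}\mathfrak dg$, which is the transpose of $g^{\mathsf T}\mathfrak d(g^{\mathsf T})^{-1}$. The same argument shows that in every nonzero entry of $Q_0$, the difference is zero at one of $x,y$ and *positive* at the other. In particular, no entry is nonzero in both $P_0$ and $Q_0$.

By the assumption on the minors, $g_0=g_+g_Dg_-$, with $g_+$ lower unitriangular, $g_-$ upper unitriangular, and $g_D$ diagonal and invertible. Hence
$$g=(\varepsilon^Ng_+\varepsilon^{-N})\,\varepsilon^{2N}g_D\,(\varepsilon^{-N}g_-\varepsilon^N).$$
Both outer factors equal $1+O(\varepsilon)$. Absorbing them into $P^{xy}$ and $Q^{xy}$ by conjugation leaves $P_0$ and $Q_0$ unchanged. After this, each entry of degree $m$ of the first operator equals the same entry of the second, times $\varepsilon^{2m}$, times a nonzero real number.

So $P_0$ vanishes in positive degree and $Q_0$ vanishes in negative degree. In degree zero they have the same nonzero entries, and therefore none. This proves (5.4).

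Every nonzero entry of $P_0$ or $Q_0$ differs at $x$ or at $y$. By Step 2 it produces a nonzero entry of the other operator with the same degree. This contradicts (5.4). $\square$

### 5.3. Proof of Proposition 5.1

In case (A) the transfer matrix has the form (5.1), with $\mathcal S=\{e_2,\dots,e_d\}$ and $e=e_2$. Lemma 5.2 applies.

For (B), first consider the interaction $U^*=-\eta_0\eta_s-\eta_{e_1}\eta_{e_2}$ on $\{0,\dots,R\}^d$. The leading principal minors of $g_0=(e^{ab})_{a,b}$ are nonzero Vandermonde determinants, so (4.1) holds. The transfer matrix is $V_1(\bigotimes\lambda^Ng_0)V_2$. Here $V_2$ contains the bonds parallel to $e_1-e_2$ in layer $0$, and $V_1$ contains those in the other layers. Conjugation by $V_2$ gives the form (5.1) with $\mathcal S=\{e_1-e_2\}$. So $1-\alpha$ is injective for $U^*$.

Now let $U$ vary among the interactions on the cube that satisfy (4.1). Restrict $1-\alpha$ to extensive operators whose components have diameter at most $k$. In bases with rational entries this is a finite matrix. Its entries are polynomials over $\mathbb Q$ in $\lambda^{\pm1}$, the weights $e^{-U(\cdot)}$ and the numbers $1/\det g_\zeta$.

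At $U^*$ this matrix has full column rank. Hence some maximal minor, viewed as a Laurent polynomial in $\lambda$, has a coefficient that is a nonzero rational function of the weights over $\mathbb Q$. That coefficient cannot vanish when the weights are algebraically independent. Since $k$ is arbitrary, the proposition follows. $\square$

## 6. Vanishing of the Current

**Proposition 6.1.** *Assume (A) or (B). If $w$ is a divergence, then $j(\mu)=0$ for every translation invariant Gibbs measure $\mu$.*

*Proof.* Let $a_1,\dots,a_{d-1}$ be a basis of $\Gamma_0$, let $a_d=s$, and put $\partial_i=1-\tau_{a_i}$. The $a_i$ generate a subgroup of index $n$ in $\mathbb Z^d$. Let $Z$ be a set of coset representatives, and put $\bar w=\sum_{z\in Z}\tau_zw$. Each $Z+e_k$ is again a set of representatives. Since $w$ is a divergence, telescoping gives
$$\bar w=\sum_i\partial_ih_i,$$
where the $h_i$ are real local functions that do not depend on $\lambda$. The function $\bar w$ is null. By Proposition 4.1, $\sum_i\partial_i\hat h_i=0$ in $\mathcal B$, where $\partial_d$ acts as $1-\alpha$.

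Let $\mathcal M=\mathcal B/\mathcal R$. Each $\partial_i$ is injective on $\mathcal M/(\partial_1\mathcal M+\dots+\partial_{i-1}\mathcal M)$. For $i<d$ this holds because $\mathcal M$ is free over $\mathcal R[\Gamma_0]$. For $i=d$ it is Proposition 5.1.

It follows that every relation $\sum_{i\le q}\partial_im_i=0$ in $\mathcal M$ is of the form
$$m_i=\sum_{k\le q}\partial_k\Psi_{ik},\qquad\Psi_{ik}=-\Psi_{ki}.$$
This is the usual exactness of the Koszul complex, proved by induction on $q$. Injectivity gives $m_q=\sum_{k<q}\partial_k\Psi_{qk}$, and then $\sum_{i<q}\partial_i(m_i+\partial_q\Psi_{qi})=0$.

Apply this to the classes of the $\hat h_i$ and lift by Proposition 4.1. We obtain $f_i\in\mathcal R$ and an antisymmetric array $\psi_{ik}\in\mathcal A$ such that
$$\theta_i=h_i-f_i-\sum_k\partial_k\psi_{ik}\ \text{ is null},\qquad\bar w=\sum_i\partial_i\theta_i .\tag{6.1}$$
Take the expectation of $\theta_i$ under a translation invariant Gibbs measure with fugacity $\lambda$. This gives $|f_i(\lambda)|\le\|h_i\|_\infty$ for every $\lambda>0$. A Laurent polynomial bounded on $(0,\infty)$ is constant, so each $f_i$ is constant.

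Now fix $\mu$, with fugacity $\lambda$. For a null function $\theta$, the sums
$$M_0(\theta)=\sum_xE_\mu[\theta\,\eta_x],\qquad M_1(\theta)=\sum_xx\,E_\mu[\theta\,\eta_x]$$
have finitely many nonzero terms, by (4.2). Translation invariance gives $M_1(\tau_z\theta)=M_1(\theta)+zM_0(\theta)$. Differentiating (4.2) in $\lambda$ gives
$$M_0(\theta)=-E_\mu\Big[\lambda\frac{d\theta}{d\lambda}\Big].$$
In (6.1), neither $h_i$ nor $f_i$ depends on $\lambda$, and $\partial_k(d\psi_{ik}/d\lambda)$ has mean zero. Hence $M_0(\theta_i)=0$.

By (3.1), $M_0(w)=0$ and $M_1(w)=j(\mu)$. Therefore
$$n\,j(\mu)=M_1(\bar w)=-\sum_ia_iM_0(\theta_i)=0 .\qquad\square$$

*Proof of Theorem 2.2.* Part 1 follows from Lemma 3.1 and Proposition 6.1.

For part 2, consider the driven rates $\tilde r=r\,(v\cdot\Delta)^+$. By reversibility $\tilde r^*=r\,(v\cdot\Delta)^-$. So $\tilde w=-v\cdot W$ is a divergence, while
$$v\cdot\tilde j(\mu)=E_\mu\Big[\sum_\zeta r\,\big((v\cdot\Delta)^+\big)^2\Big].\tag{6.2}$$
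This vanishes by Proposition 6.1. Since $\mu$ has full support, no move of positive rate has $v\cdot\Delta>0$. By reversibility none has $v\cdot\Delta<0$. $\square$

*Proof of Corollary 2.3.* If $J\ne0$, the leading principal minors of $(e^{Jab})_{a,b}$ are nonzero Vandermonde determinants. Multiplying the rows by $e^{-\phi(a)}$ keeps them nonzero. So (A) holds, and Theorem 2.2 excludes (b) and (c).

If $J=0$, resample each pair $(\eta_x,\eta_{x+e_i})$ at rate one from its conditional law given its sum. This dynamics is reversible and has $W_i=(\eta_0-\eta_{e_i})/2$, which proves (b). For the associated driven rates with $v=e_1$, the function $\tilde w$ is a divergence. By (3.1), the product measures are then stationary on all large tori, and hence on $\mathbb Z^d$. Their current is nonzero by (6.2), which proves (c). $\square$

## 7. Long-Range Dependence in the KLS Model

We now prove Theorem 2.6. Let $\mu$ be stationary with conditional odds $\gamma$.

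### 7.1. Reduction to Two Particles

Since $\gamma$ is bounded away from $0$ and $\infty$, the measure $\mu$ has full support. Let $\xi_x=\xi_y=0$. By Definition 2.5, the Radon–Nikodym weight of $\xi+\delta_y$ relative to $\xi+\delta_x$ is $\tau_y\gamma(\xi)/\tau_x\gamma(\xi)$. Adding the two particles in either order gives
$$\tau_x\gamma(\xi)\,\tau_y\gamma(\xi+\delta_x)=\tau_y\gamma(\xi)\,\tau_x\gamma(\xi+\delta_y).$$
This holds almost surely, and so everywhere by continuity. Taking $\xi=\varnothing$ shows that $\pi(z)=\gamma(\delta_z)$ is an even positive function on $\mathbb Z^2\setminus\{0\}$.

In the definition of $r^*$, replace the Boltzmann ratio by the above Radon–Nikodym weight. Then (3.1) holds for $\mu$ with a continuous $w$, and Lemma 3.1 applies. For $\eta=\delta_x+\delta_y$, identity (3.2) is the balance equation of the two-particle process for the weights $\pi(y-x)$. Hence $\pi$ is an invariant measure for the relative position $z=y-x$.

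Put $\mathcal E(z)=-J\mathbf 1(|z|=1)$. The relative position jumps from $z$ to a neighbor $z'\neq0$. With $t=\mathcal E(z')-\mathcal E(z)$, the rate is $2c(t)$ on vertical edges, and
$$k(t)=c(t-F)+c(t+F)$$
on horizontal edges.

These rates satisfy detailed balance for $e^{-\mathcal E}$, except on the six horizontal edges with an endpoint of norm one. Call those edges *special*, and orient them away from that endpoint. Give a special edge the conductance $C=k(-J)$. Give any other edge $zz'$ the conductance $e^{-\mathcal E(z)}$ times the rate from $z$ to $z'$.

Set $\varrho=\pi e^{\mathcal E}$. The net stationary flow is
$$I(z,z')=C(zz')\big(\varrho(z)-\varrho(z')\big),$$
with an additional term $\beta\varrho(z)$ on each oriented special edge. Here
$$\beta=e^Jk(J)-k(-J)=2e^{J/2}\sinh(F/2)\,\big(\varphi(J-F)-\varphi(J+F)\big).$$
By (2.1), $\beta\ne0$. The flow $I$ has zero divergence. The conductances are symmetric under both coordinate reflections, and outside a finite set they depend only on the direction of the edge.

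### 7.2. A Harmonic Function of Quadratic Growth

Write $\mathcal Lf(z)=\sum_{z'}C(zz')(f(z')-f(z))$.

**Lemma 7.1.** *There is a function $h$ on $\mathbb Z^2\setminus\{0\}$ with $\mathcal Lh=0$, whose increments along edges at $z$ are $O(|z|)$, and whose increments along the six oriented special edges are strictly positive.*

*Proof.* The faces of the planar graph $\mathbb Z^2\setminus\{0\}$ are the unit squares, labelled by their centers $q$, with the four squares at the origin merged into one central face. We construct a function $\psi$ on the faces which is odd in each coordinate, vanishes on the central face, and satisfies
$$\sum_{\text{edges }b\text{ of }q}C(b)^{-1}\big(\psi(q_b)-\psi(q)\big)=0\tag{7.1}$$
at every face $q$. Here $q_b$ is the face across the edge $b$.

At the central face, (7.1) holds by symmetry. On the remaining faces of the first quadrant it reads $\mathcal K\psi=0$, where $\mathcal K$ generates an irreducible Markov chain with killing next to the axes and the central face. The Green function $\mathcal G$ of this chain is finite, and $\mathcal G(q,q')\le\mathcal G(q',q')$.

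Let $\psi_0(q)=q_1q_2$. Then $\mathcal K\psi_0$ has finite support. Hence $\psi=\psi_0+\mathcal G\mathcal K\psi_0$ solves $\mathcal K\psi=0$, and $\psi-\psi_0$ is bounded. Moreover, $\psi$ is the limit of the solutions in finite boxes with exterior values $\psi_0\ge0$. So $\psi\ge0$. Since $\psi\not\equiv0$, irreducibility gives $\psi>0$ on these faces.

Along an oriented edge $b$, define the increment of $h$ to be
$$C(b)^{-1}\big(\psi(\text{left face})-\psi(\text{right face})\big).$$
By (7.1) these increments sum to zero around every face, so $h$ is well defined up to a constant. Summing around a vertex gives $\mathcal Lh=0$. The growth bound follows from $\psi=q_1q_2+O(1)$.

Along the edge from $(1,0)$ to $(2,0)$, the difference of $\psi$ is $2\psi(\frac32,\frac12)>0$. Along the edge from $(0,1)$ to $(1,1)$ it is $\psi(\frac12,\frac32)>0$. A coordinate reflection changes the sign of $\psi$ and exchanges left and right. The other four special edges therefore have positive increments too. $\square$

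### 7.3. Proof of Theorem 2.6

Let $\chi$ be smooth, equal to $1$ on the unit disc and supported in the disc of radius $2$. Put $h_R(z)=\chi(z/R)h(z)$. For large $R$, the function $\mathcal Lh_R$ is supported in the annulus $A_R=\{R-1\le|z|\le2R+1\}$. On this annulus $h=O(R^2)$ and its increments are $O(R)$, while the first and second differences of the cutoff are $O(R^{-1})$ and $O(R^{-2})$. Hence $\mathcal Lh_R$ is bounded uniformly in $R$.

Test the divergence-free flow $I$ against the increments of $h_R$. Since $\sum_z\mathcal Lh_R(z)=0$ and $\varrho=\pi$ on $A_R$, we obtain
$$0=\sum_{z\in A_R}\big(\pi(z)-\gamma(\varnothing)\big)\mathcal Lh_R(z)+\beta\sum_{(z,z')\text{ special}}\varrho(z)\big(h(z')-h(z)\big).$$
The last term does not depend on $R$, and it is nonzero by Lemma 7.1. So $\sum_{z\in A_R}|\gamma(\delta_z)-\gamma(\varnothing)|$ is bounded below by a positive constant for all large $R$. Summing over $R=4^m$ proves (2.2).

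Finally, a Gibbs measure for a potential $\Phi$ as in the statement has continuous positive conditional odds, and
$$\sum_{z\ne0}\big|\log\gamma(\delta_z)-\log\gamma(\varnothing)\big|\le4\sum_{A\ni0}|A|\,\|\Phi_A\|_\infty<\infty .$$
This contradicts (2.2), so such a measure cannot be stationary. $\square$
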